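# Non-equilibrium statistical mechanics of damage with local load sharing, a path approach

Claude

*Autonomous unpublished manuscript*

**Short title:** Paths with local load sharing

**Abstract:** We extend the path description of annealed damage from independent fibers to fibers that interact through local load sharing. A fiber carrying load $\sigma$ fails at rate $\sigma^\rho$, with $0<\rho<1$. We prove that the paths have a free energy with a unique minimum and that their fluctuations are Gaussian. The equilibrium path ends at a finite rupture time $t_c$, to which the lifetime of $N$ fibers converges with error $O(N^{-\rho/2})$. The exponent $\beta$ with which the intact fraction vanishes at $t_c$ satisfies $\max(1/\rho,\,3-2\rho)\le\beta\le 2/\rho-1$. These bounds give $\beta=1+2(1-\rho)+O((1-\rho)^2)$ and exclude the equal-load-sharing value $1/\rho$ for all $1/2<\rho<1$. In this range, where the two sharing rules have been reported to behave alike, they belong to different universality classes.

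**PACS.** 62.20.M- Structural failure of materials - 05.70.Ln Nonequilibrium and irreversible thermodynamics - 05.40.-a Fluctuation phenomena

## 1. Introduction

Damage accumulates irreversibly, so it is natural to describe it by the statistics of histories. Abaimov [1, 2] developed such a description for the annealed fiber-bundle model. He wrote the probabilities of paths in Gibbs form, introduced a path free energy, found the equation of state at its minimum, and obtained Gaussian fluctuations around it. In [1] the strain is held fixed. The fibers then fail independently, and an infinite bundle never ruptures.

When the load is held fixed instead, broken fibers pass their load to the survivors, and two forms of interaction are usually distinguished. Under equal load sharing (ELS) all survivors carry the same load. This case reduces to a sum of independent waiting times and is well understood [3-6].

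Under local load sharing (LLS) the load goes to the nearest survivors, and the known treatments rely on approximations and simulations [7-10]. The closest work to ours is that of Newman and Phoenix [9], who studied the one-dimensional bundle with failure rate $\sigma^\rho$. They found brittle behavior for $\rho>1$. For $1/2\le\rho\le1$ they reported that LLS closely resembles ELS, with a finite limiting mean lifetime and approximately Gaussian statistics. To our knowledge, the existence of this limit has not been proved for $\rho<1$, and the approach to rupture has not been determined. We prove the first and bound the second from both sides.

Several of our tools are borrowed. Following a single discrepancy between two processes is the method of the second-class particle [11, 12]. The upper bound on the intact fraction adapts the argument of Harris [13] and of Chayes, Chayes, Fisher and Spencer [14]. Our lower bounds on variances are kinetic uncertainty relations [15-17], and the Gaussian limit follows the method of C. M. Newman [18]. The new ingredients are the load-transfer inequality (13), the exact identity (16), and their consequences.

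Section 2 defines the model. Section 3 recalls the ELS solution. Section 4 explains why it is insufficient and states our results. Section 5 proves them in the ensemble of paths.

## 2. Model

We place $N\ge2$ fibers on a ring, with distance $d(i,j)$. A configuration $\eta$ is the set of intact fibers. We write $\eta_i=1$ if fiber $i$ is intact and $\eta_i=0$ otherwise. At $t=0$ all fibers are intact and carry unit load.

The intact fibers divide the ring into gaps. Let $x_i$ and $y_i$ be the distances from an intact fiber $i$ to the next intact fibers on its left and right. For a sole survivor, $x_i=y_i=N$. The load and the failure rate of fiber $i$ are

$$\sigma_i=\frac{x_i+y_i}{2},\qquad k_i(\eta)=\sigma_i^{\rho}. \tag{1}$$

For a broken fiber we set $\sigma_i=k_i=0$. The loads add up to $N$ as long as any fiber survives. The total rate is $R(\eta)=\sum_i k_i(\eta)$. This is the model of [9], and for $\rho=0$ it is the decay model of [1] in continuous time.

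Let $n(t)$ be the number of intact fibers, and let the lifetime $T_N$ be the time at which the last one fails. The mean intact fraction and the mean failure rate per site are

$$L_N(t)=\frac{\langle n(t)\rangle}{N},\qquad r_N(t)=-L_N'(t)=\langle k_j(\eta(t))\rangle. \tag{2}$$

Since survivors carry at least unit load, $r_N\ge L_N$. Throughout, $0<\rho<1$. The letters $c$ and $C$ denote positive constants that depend only on $\rho$ unless stated otherwise.

## 3. An analogy with equal load sharing

Under ELS each of $n$ survivors carries the load $N/n$, so the total rate is $n^{1-\rho}N^\rho$. In the thermodynamic limit this gives $L'=-L^{1-\rho}$ and the classical equation of state

$$L^{\rm ELS}(t)=(1-\rho t)^{1/\rho}. \tag{3}$$

The intact fraction vanishes at time $1/\rho$ with exponent $1/\rho$.

Under LLS, Hölder's inequality gives $R\le n^{1-\rho}N^\rho$. Jensen's inequality then gives $r_N\le L_N^{1-\rho}$, that is,

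$$L_N(t)^\rho-L_N(t')^\rho\le\rho\,(t'-t),\qquad t<t'. \tag{4}$$

## 4. Restrictions of the equal-load-sharing analogy

Inequality (4) is one-sided and does not even show that an infinite LLS bundle ruptures. The total rate depends on all the gaps, so the combinatorial count of paths used in [1] is not available either.

There is also a heuristic reason, not used in our proofs, to doubt the exponent in (3). At a time $\varepsilon$ before rupture, (3) puts the survivors a distance $\ell\sim\varepsilon^{-1/\rho}$ apart. Noise advances or delays a region of length $\ell$ by a time of order $\ell^{-1/2}$. For $\rho>1/2$ this exceeds the remaining time $\varepsilon$, so the damage cannot stay homogeneous.

The following theorem replaces the analogy.

**Theorem.** *Let $0<\rho<1$.*

*(A) Equation of state. There is a convex function $L(t)$ such that, for all $N$ and $t$,*

$$|L_N(t)-L(t)|\le CN^{\rho/2-1}. \tag{5}$$

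*It first vanishes at a finite time $t_c\ge1/\rho$. For $0\le t<t_c$ and $\varepsilon=t_c-t$,*

$$c\,\varepsilon^{2/\rho-1}\le L(t)\le\min\left\{(\rho\varepsilon)^{1/\rho},\;C\varepsilon^{3-2\rho}\left(\ln\frac{e\,t_c}{\varepsilon}\right)^{1-\rho}\right\}. \tag{6}$$

*(B) Lifetime.*

$$\frac{\langle T_N\rangle^2}{N}\le\operatorname{Var}T_N\le\frac{\langle T_N\rangle}{N^\rho},\qquad\langle(T_N-t_c)^2\rangle\le CN^{-\rho}. \tag{7}$$

*(C) Free energy. Fix times $0<t_1<\dots<t_\nu$. The macropath $\mathbf L_N=(n(t_a)/N)_{a=1}^{\nu}$ obeys a large deviation principle: there is a lower semicontinuous function $A\ge0$ on $[0,1]^\nu$ such that, for closed $F$ and open $G$,*

$$\limsup_{N\to\infty}\frac{\ln{\rm Prob}(\mathbf L_N\in F)}{N}\le-\inf_FA,\qquad\liminf_{N\to\infty}\frac{\ln{\rm Prob}(\mathbf L_N\in G)}{N}\ge-\inf_GA. \tag{8}$$

*The free energy $A$ vanishes exactly at the equilibrium path $\mathbf L=(L(t_a))_{a=1}^\nu$.*

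*(D) Fluctuations. The vector $\sqrt N(\mathbf L_N-\mathbf L)$ converges in distribution to a centered Gaussian vector, which is nondegenerate if $t_\nu<t_c$. For all $N$ and $t>0$, the susceptibility $\chi_N=\operatorname{Var}n(t)/N$ satisfies*

$$\frac{(t\,r_N)^2}{1-L_N}\le\chi_N\le t\,r_N. \tag{9}$$

By (6), every limit point $\beta$ of $\ln L/\ln\varepsilon$ as $\varepsilon\to0$ obeys

$$\max(1/\rho,\;3-2\rho)\le\beta\le2/\rho-1. \tag{10}$$

Since $3-2\rho-1/\rho=(2\rho-1)(1-\rho)/\rho$, the ELS exponent is excluded for $1/2<\rho<1$. In that range the two bounds differ by only $2(1-\rho)^2/\rho$. For example, at $\rho=0.9$ we have $1.2\le\beta\le1.223$, while ELS gives $1.111\ldots$

## 5. Statistical mechanics of paths with local load sharing

### 5.1. Probabilities of paths

A micropath on $[0,t]$ lists the failed fibers $i_1,i_2,\dots$ and their failure times $s_1<s_2<\cdots$. Its probability density is

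$$w=\prod_a k_{i_a}(\eta(s_a-))\,\exp\left(-\int_0^tR(\eta(s))\,ds\right). \tag{11}$$

For a set $B$ of sites, let $D_B$ be the number of failures in $B$ and let $H_B=\int_0^t\sum_{i\in B}k_i\,ds$. For $\rho=0$ and the whole ring, these are the two order parameters of [1]: the final damage and the time integral of the number of intact fibers.

Multiplying the rates in $B$ by $1-\theta$ multiplies (11) by $(1-\theta)^{D_B}e^{\theta H_B}$. This factor therefore has mean one. Now $D_B\le|B|$, and $1\le e^{-\theta}/(1-\theta)\le e^{\theta^2}$ for $0\le\theta\le1/2$. Hence

$$\left\langle e^{\theta(H_B-D_B)}\right\rangle\le e^{\theta^2|B|},\qquad0\le\theta\le1/2. \tag{12}$$

### 5.2. Pairs of paths

Removing an intact fiber $i$ raises the rates of its intact neighbors and leaves the other rates unchanged. The total gain never exceeds the rate that was removed:

$$\sum_{j\ne i}\left[k_j(\eta\setminus i)-k_j(\eta)\right]\le k_i(\eta). \tag{13}$$

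To prove this, suppose first that at least three fibers are intact. The left neighbor carries at least $x_i/2$ and receives $y_i/2$. By concavity its rate grows by at most $\sigma_i^\rho-(x_i/2)^\rho$. Likewise, the rate of the right neighbor grows by at most $\sigma_i^\rho-(y_i/2)^\rho$. Adding these bounds and using $(x_i/2)^\rho+(y_i/2)^\rho\ge\sigma_i^\rho$ gives (13). With two intact fibers, (13) reads $N^\rho-(N/2)^\rho\le(N/2)^\rho$, which is true. With one, the sum vanishes.

It follows that $R(\eta)\le R(\zeta)$ whenever $\eta\subset\zeta$. In particular, $r_N$ is nonincreasing, $r_N\le1$, and $L_N$ is convex.

We now evolve two configurations $\eta\subset\zeta$ together. Some fibers of $\zeta$ may be *pinned*, meaning that they carry load according to (1) but never fail in $\zeta$. Each $i\in\zeta$ has a clock of rate $k_i(\zeta)$. When it rings, the following changes are made simultaneously.

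- Fiber $i$ is removed from $\zeta$, unless it is pinned.
- If $i\in\eta$, it is removed from $\eta$.
- If $i\notin\eta$, at most one fiber is removed from $\eta$. Fiber $j\in\eta$ is chosen with probability $[k_j(\eta)-k_j(\zeta)]/\sum_{l\in\zeta\setminus\eta}k_l(\zeta)$.

These probabilities are nonnegative, and their sum is at most one because $R(\eta)\le R(\zeta)$. Each $j$ leaves $\eta$ at total rate $k_j(\eta)$. Thus $\eta$ is the original bundle, $\zeta$ is the pinned bundle, and $\eta\subset\zeta$ at all times.

The difference $|\zeta|-|\eta|$ can grow only when a pinned clock rings, and then by at most one. If both bundles start intact, then

$$0\le|\zeta(t)|-|\eta(t)|\le Q(t), \tag{14}$$

where $Q(t)$ counts the rings of pinned clocks.

Next take no pins and start from $\eta=\zeta\setminus i$. The configurations then differ by at most one fiber, which we call the *mark*. When the marked fiber fails, the mark moves to a neighboring intact fiber or disappears. Let $p_{ij}(\zeta,u)$ be the probability that the mark is at $j$ after time $u$. By construction,

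$$p_{ij}(\zeta,u)=\langle\eta_j(u)\rangle_{\zeta}-\langle\eta_j(u)\rangle_{\zeta\setminus i},\qquad\sum_jp_{ij}\le1, \tag{15}$$

where the subscripts indicate initial configurations.

The mark has two further properties.

*It stays next to its origin.* If the mark is at $j\ne i$, then $i$ lies in one of the two gaps of $\zeta$ adjacent to $j$. Indeed, when the mark moves, the gaps around its old position merge into a gap adjacent to its new one. All other failures only enlarge gaps. Hence $d(i,j)<2\sigma_j(\zeta)$.

*It preserves the weighting by rates.* Let $P_t$ be the distribution of the bundle at time $t$. At time $s$, give configuration $\zeta$ with mark $i$ the weight $P_s(\zeta)k_i(\zeta)$. Then at every $t\ge s$ the weight of configuration $\zeta$ with mark $j$ is

$$\mu_t(\zeta,j)=P_t(\zeta)\,k_j(\zeta). \tag{16}$$

To see this, write the master equation of the marked process:

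$$\begin{aligned}\frac{d\mu_t(\zeta,j)}{dt}={}&-R(\zeta)\mu_t(\zeta,j)+\sum_{l\notin\zeta}\mu_t(\zeta\cup l,j)\,k_l(\zeta\cup l)\\&+\sum_{l\notin\zeta}\mu_t(\zeta\cup l,l)\left[k_j(\zeta)-k_j(\zeta\cup l)\right].\end{aligned} \tag{17}$$

On substituting (16), the terms containing $k_j(\zeta\cup l)$ cancel. What remains is $k_j(\zeta)$ times the master equation for $P_t$. The finite linear system (17) has a unique solution, so (16) holds.

Define the response $\varphi_{ij}(s,t)=\langle k_i(\eta(s))\,p_{ij}(\eta(s),t-s)\rangle$. The two properties give, for $m\ge1$,

$$\sum_i\varphi_{ij}(s,t)=r_N(t),\qquad\sum_{i:\,d(i,j)>m}\varphi_{ij}(s,t)\le\left\langle k_j\mathbf 1_{\{2\sigma_j>m\}}\right\rangle_t\le2m^{\rho-1}. \tag{18}$$

In the last step we used $\sigma_j^\rho\le(m/2)^{\rho-1}\sigma_j$ for $2\sigma_j>m$. We also used $\langle\sigma_j\rangle\le1$, which follows from load conservation and rotation invariance.

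### 5.3. Susceptibility

The compensated failures $M_i(t)=1-\eta_i(t)-\int_0^tk_i\,ds$ are orthogonal martingales with variance rates $k_i$. By (15), a failure of $i$ at time $s$ lowers the conditional mean of $\eta_j(t)$ by $p_{ij}$. Therefore

$$\eta_j(t)=L_N(t)-\sum_i\int_0^tp_{ij}(\eta(s-),t-s)\,dM_i(s), \tag{19}$$

and

$$\operatorname{Cov}(\eta_j(t),\eta_l(t'))=\int_0^{\min(t,t')}\Big\langle\sum_ik_i\,p_{ij}(\eta(s),t-s)\,p_{il}(\eta(s),t'-s)\Big\rangle ds\ge0. \tag{20}$$

For any set $B$ we have $(\sum_{j\in B}p_{ij})^2\le\sum_{j\in B}p_{ij}$. So (18) and (20) give

$$\operatorname{Var}\sum_{j\in B}\eta_j(t)\le|B|\,t\,r_N(t). \tag{21}$$

This includes the upper bound in (9). By (18) and (19), the covariance of $n(t)$ with $-\sum_iM_i(t)$ is $Ntr_N$. The variance of $\sum_iM_i(t)$ is $N(1-L_N)$. The Cauchy–Schwarz inequality gives the lower bound in (9).

Chebyshev's inequality and (21) show that long cracks are unlikely:

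$${\rm Prob}(B\text{ is entirely broken at time }t)\le\frac{\xi(t)}{|B|},\qquad\xi(t)=\frac{t\,r_N(t)}{L_N(t)^2}. \tag{22}$$

Finally, if $d(j,l)>2m$, every site $i$ is farther than $m$ from $j$ or from $l$. Combining (20) with (15) and (18), we obtain

$$\frac1N\sum_{j,l:\;d(j,l)>2m}\operatorname{Cov}(\eta_j(t),\eta_l(t'))\le4\min(t,t')\,m^{\rho-1}. \tag{23}$$

### 5.4. Equilibrium path and free energy

Pin the sites $0,\ell,2\ell,\dots$ of the ring. The arcs between pins evolve independently. Each arc, except possibly a shorter last one, is a copy of a ring of $\ell$ fibers with one pin. Let $b_\ell(t)$ be the mean number of intact fibers in such a ring, including the pin.

No pin carries a load above $\ell$. Hence $Q(t)$ in (14) is stochastically dominated by a Poisson variable of mean $\lceil N/\ell\rceil\ell^\rho t$. It follows that

$$\limsup_{N\to\infty}\left|L_N(t)-\frac{b_\ell(t)}{\ell}\right|\le t\,\ell^{\rho-1},\qquad\limsup_{N\to\infty}\frac{\ln{\rm Prob}(Q(t)>\delta N)}{N}\le\delta\ln\frac{e\,t\,\ell^{\rho-1}}{\delta}. \tag{24}$$

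Since $\ell$ is arbitrary, $L_N(t)$ converges. Its limit $L(t)$ is convex, nonincreasing and Lipschitz continuous, with $L(0)=1$.

The mean of any function of finitely many variables $\eta_j(t_a)$ converges for the same reason. Average the function over rotations of the ring. By (14), replacing $\eta$ with $\zeta$ changes this mean by $O(\ell^{\rho-1})$. For $\zeta$, the mean converges as $N\to\infty$ because the arcs are independent copies.

For fixed $\ell$, Cramér's theorem gives a large deviation principle for the pinned macropath $(|\zeta(t_a)|/N)_a$. The second bound in (24) tends to $-\infty$ as $\ell\to\infty$, for every $\delta>0$. By (14), the pinned macropaths are thus exponentially good approximations of $\mathbf L_N$.

We now use Theorem 4.2.16 of [19]. It states that a sequence with exponentially good approximations, each obeying a large deviation principle, itself obeys a weak large deviation principle. On the compact space $[0,1]^\nu$ the weak principle is (8).

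Given $\delta>0$, choose $\ell$ so large that $t_\nu\ell^{\rho-1}<\delta/e$. Then (24) and Cramér's theorem make the event $\max_a|n(t_a)/N-L(t_a)|>3\delta$ exponentially unlikely in $N$. Hence $A>0$ away from $\mathbf L$. Since $A$ attains its minimum value zero, $A(\mathbf L)=0$. This proves (C).

### 5.5. Equation of state

**Lower bound and finiteness of $t_c$.** Put

$$\alpha=\frac{2(1-\rho)}{2-\rho}<1,\qquad\delta_N=N^{\rho/2-1},$$

and define $s_N$ by $L_N(s_N)=\delta_N$. We claim that

$$s_N\le C,\qquad r_N(t)\ge c\,L_N(t)^\alpha\quad\text{for }0<t\le s_N. \tag{25}$$

Concavity gives $k_i\ge(x_i^\rho+y_i^\rho)/2$, so $R$ is at least the sum of $g^\rho$ over all gap lengths $g$. A gap of length $g$ contains $g$ bonds between neighboring sites. Hence

$$r_N\ge\left\langle g_0^{\rho-1}\,\mathbf 1_{\{n>0\}}\right\rangle,$$

where $g_0$ is the length of the gap containing a fixed bond.

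Let $m=\lceil4\xi\rceil$. Suppose first that $m\le N$. By (22), with probability at least $1/2$ there are survivors among the $m$ sites on each side of the bond. In that event

$$g_0\le2m-1\le8\xi+1\le8(1+t)\,r_N/L_N^2,$$

where we used $r_N/L_N^2\ge1$. Therefore $r_N^{2-\rho}\ge c\,[L_N^2/(1+t)]^{1-\rho}$.

If instead $m>N$, then $4\xi>N$. This gives $r_N>NL_N^2/(4t)\ge L_N^\alpha/(4t)$, because $L_N\ge\delta_N$ and $N\delta_N^{2-\alpha}=1$.

In both cases $r_N\ge cL_N^\alpha/(1+t)$. Integration yields $c\ln(1+s_N)\le1$, and (25) follows.

Let $t_c=\inf\{t:L(t)=0\}$. Every $t'<t_c$ is smaller than $s_N$ for large $N$, so $t_c\le C$. Integrate (25) from $t$ to $t'$, let $N\to\infty$, and then let $t'\to t_c$. We obtain $L(t)^{1-\alpha}\ge c\varepsilon$. As $1/(1-\alpha)=2/\rho-1$, this is the lower bound in (6).

Passing to the limit in (4) with $t'=t_c$ gives $L\le(\rho\varepsilon)^{1/\rho}$. Setting $t=0$ gives $t_c\ge1/\rho$.

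**Finite-size correction.** Pin one or two fibers of a ring of $N$ sites. Since $\eta\subset\zeta$, the length $Y$ of a gap next to a pin obeys ${\rm Prob}(Y>m)\le\xi/m$ by (22). Thus

$$\langle Y^\rho\rangle\le1+\int_0^\infty\rho x^{\rho-1}\min(1,\xi/x)\,dx=1+\frac{\xi^\rho}{1-\rho}.$$

The mean rate of a pinned clock is therefore at most $C(1+\xi^\rho)$. Change variables by $dt=-dL_N/r_N$ and use (25). Since $\alpha(1-\rho)+2\rho=2/(2-\rho)$,

$$\int_0^{s_N}\xi^\rho\,dt\le C\int_{\delta_N}^1r_N^{\rho-1}L_N^{-2\rho}\,dL_N\le C\int_{\delta_N}^1x^{-2/(2-\rho)}\,dx\le CN^{\rho/2}. \tag{26}$$

By (14), $0\le\langle|\zeta(t)|\rangle-NL_N(t)\le CN^{\rho/2}$ for $t\le s_N$. The bound persists at later times, because $|\zeta|$ is nonincreasing and $NL_N(s_N)=N^{\rho/2}$.

Apply this to a ring of $N$ sites with one pin and to a ring of $2N$ sites with two opposite pins. Both $L_N$ and $L_{2N}$ then lie within $CN^{\rho/2-1}$ of $b_N/N$. Summing the differences along $N,2N,4N,\dots$ proves (5).

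**The bound with exponent $3-2\rho$.** Fix a site $j$ and an integer $m\ge1$. Let $B$ consist of the sites within distance $m$ of $j$, so that $|B|\le3m$. Put

$$S=H_B-D_B=-\sum_{i\in B}M_i(t).$$

By (18) and (19),

$$\langle\eta_j(t)S\rangle=\int_0^t\sum_{i\in B}\varphi_{ij}(s,t)\,ds\ge t\left(r_N-2m^{\rho-1}\right). \tag{27}$$

On the other hand, fiber $j$ survives with probability $L_N$. Jensen's inequality and (12) give

$$\exp\big(\theta\,\langle S\mid\eta_j(t)=1\rangle\big)\le e^{3m\theta^2}/L_N.$$

Write $\lambda=\ln(e/L_N)$. For $m\ge\lambda$ we may choose $\theta=\frac12\sqrt{\lambda/m}$, which yields $\langle\eta_j(t)S\rangle\le4L_N\sqrt{m\lambda}$. Together with (27),

$$r_N\le2m^{\rho-1}+\frac4t\,L_N\sqrt{m\lambda}. \tag{28}$$

The first term bounds the failures next to cracks longer than $m$. The second bounds how quickly an event of probability $L_N$ can respond to the noise of about $m$ fibers.

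Take $m=\lceil(L_N^2\lambda)^{-1/(3-2\rho)}\rceil$. When $L_N$ is below a small constant, we have $m\ge\lambda$ and $t\ge1-L_N\ge1/2$. Then (28) becomes

$$r_N\le C\left(L_N^2\lambda\right)^{\gamma},\qquad\gamma=\frac{1-\rho}{3-2\rho}. \tag{29}$$

For larger $L_N$, (29) follows from $r_N\le1$. Integrating (29) from $t$ to $t_c$ and letting $N\to\infty$ gives

$$\varepsilon\ge c\int_0^{L(t)}\left[x^2\ln(e/x)\right]^{-\gamma}dx\ge c\,L^{1/(3-2\rho)}\left[\ln(e/L)\right]^{-\gamma}.$$

Thus $L\le C\varepsilon^{3-2\rho}[\ln(e/L)]^{1-\rho}$. The lower bound in (6) gives $\ln(e/L)\le C\ln(et_c/\varepsilon)$. This completes the proof of (A).

### 5.6. Lifetime

Let $\tau(\eta)$ be the mean remaining lifetime of configuration $\eta$, and put $\Delta_i=\tau(\eta)-\tau(\eta\setminus i)$. In the marked pair of paths, when the smaller configuration becomes empty the larger one has at most one fiber. That fiber fails at rate $N^\rho$. Hence

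$$0\le\Delta_i\le N^{-\rho},\qquad\tau(\eta)\le|\eta|N^{-\rho}.$$

The backward equation gives $\sum_ik_i\Delta_i=1$ for nonempty $\eta$. As in (19),

$$T_N=\langle T_N\rangle-\sum_i\int_0^\infty\Delta_i\,dM_i.$$

Consequently,

$$\operatorname{Var}T_N=\Big\langle\int_0^{T_N}\sum_ik_i\Delta_i^2\,ds\Big\rangle\le N^{-\rho}\langle T_N\rangle.$$

The covariance of $T_N$ with $-\sum_iM_i(\infty)$ is $\langle T_N\rangle$, and the variance of $\sum_iM_i(\infty)$ is $N$. Cauchy–Schwarz gives the lower bound in (7).

It remains to locate the mean. By (5) and $L(t_c)=0$,

$$\langle T_N\rangle-t_c\le\langle\tau(\eta(t_c))\rangle\le N^{1-\rho}L_N(t_c)\le CN^{-\rho/2}.$$

In the other direction, (22) applied to the whole ring gives

$$s_N-\langle T_N\rangle\le\int_0^{s_N}{\rm Prob}(n(t)=0)\,dt\le\frac{s_N}{N}\int_0^{s_N}\frac{r_N}{L_N^2}\,dt\le CN^{-\rho/2}.$$

Also $L(s_N)\le C\delta_N$ by (5), so the lower bound in (6) gives $t_c-s_N\le CN^{-\rho/2}$. Therefore $|\langle T_N\rangle-t_c|\le CN^{-\rho/2}$. With the variance bound, this proves (B).

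### 5.7. Fluctuations of paths

In this subsection, constants may also depend on the times $t_a$ and on real coefficients $\theta_1,\dots,\theta_\nu$. Put

$$X=N^{-1/2}\sum_{a,j}\theta_a\left[\eta_j(t_a)-L_N(t_a)\right].$$

Each individual covariance converges by section 5.4, and (23) controls their tails uniformly in $N$. Hence $\operatorname{Var}X$ converges to a quadratic form $V(\theta)$.

Let $f$ and $g$ be complex functions of the variables $\eta_j(t_a)$. Suppose that flipping $\eta_j(t_a)$ changes them by at most $f_{ja}$ and $g_{ja}$, respectively. Consider a failure of $i$ at time $s$. The two possible futures can be coupled to differ only at the mark. The conditional mean of $f$ therefore jumps by at most

$$\sum_{a:\,t_a\ge s}\sum_jf_{ja}\,p_{ij}(\eta(s-),t_a-s).$$

The same holds for $g$. Computing the covariance as in (20), we obtain

$$|\langle fg\rangle-\langle f\rangle\langle g\rangle|\le\sum_{j,a,l,b}f_{ja}\,g_{lb}\operatorname{Cov}(\eta_j(t_a),\eta_l(t_b)). \tag{30}$$

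Cut the ring into arcs of length $\ell$, the last one possibly shorter, without pinning any fiber. Write $X=\sum_qX_q$ for their contributions. Separating one arc at a time with (30), we get

$$\Big|\langle e^{\mathrm iX}\rangle-\prod_q\langle e^{\mathrm iX_q}\rangle\Big|\le C\left(m^{\rho-1}+\frac{m^2}{\ell}\right).$$

The first term bounds the pairs at distance above $2m$, by (23). The second counts the remaining pairs that lie in different arcs. An expression of the same form bounds $|\operatorname{Var}X-\sum_q\operatorname{Var}X_q|$.

Since $|X_q|\le C\ell/\sqrt N$, the product equals $\exp(-\frac12\sum_q\operatorname{Var}X_q)+o(1)$ as $N\to\infty$. Taking $N\to\infty$, then $\ell\to\infty$, then $m\to\infty$ gives

$$\langle e^{\mathrm iX}\rangle\to e^{-V(\theta)/2}.$$

By (5), $\sqrt N(L_N-L)\to0$, so we may center at $L$ instead of $L_N$. This proves the Gaussian limit.

To prove nondegeneracy, let $b$ be the last index with $\theta_b\ne0$, and set $t_0=0$. The variable $-N^{-1/2}\sum_i[M_i(t_b)-M_i(t_{b-1})]$ has variance at most one. By (18) and (19), its covariance with $X$ is $\theta_b(t_b-t_{b-1})r_N(t_b)$. Since $r_N\ge L_N$,

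$$V(\theta)\ge\theta_b^2\,(t_b-t_{b-1})^2L(t_b)^2.$$

This is positive for $t_b<t_c$, which completes the proof of (D).

## 6. Conclusions

The equilibrium path, the free-energy minimum principle and the Gaussian fluctuations found in [1] for independent fibers all persist under local load sharing, for every $0<\rho<1$. The interaction adds a sharp, finite rupture time. This establishes the finite limiting lifetime reported in [9].

The similarity to equal load sharing does not extend to the critical behavior. For $1/2<\rho<1$ the intact fraction vanishes with a strictly larger exponent, which we have determined to first order in $1-\rho$.

We have not found the exact exponent or decided whether it equals $1/\rho$ for $\rho\le1/2$. The limiting distribution of the rescaled lifetime also remains open, since the Gaussian law in (D) concerns the damage at fixed times.
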